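\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newenvironment{restated}[1]
  {\par\medskip\noindent\textbf{Theorem~\ref{#1}} (restated)\textbf{.}\ \itshape}
  {\par\medskip}

\DeclareMathOperator{\BLP}{BLP}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\calI}{\mathcal{I}}

\title{The power of linear programming for valued CSPs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
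\maketitle

\begin{abstract}
Kolmogorov, Thapper and \v{Z}ivn\'y determined the valued constraint languages
on which the \emph{basic linear programming relaxation} (BLP) is exact. They are
the languages with symmetric fractional polymorphisms of \emph{all} arities. If
every cost is finite, then a single symmetric fractional polymorphism, of any
arity at least~2, is enough.

We give a short, self-contained proof of the whole characterisation. Its
difficult part is the passage from one arity to all arities, and we obtain this
from one extremal choice. Take a fractional polymorphism of least total expected
cost, average it over the permutations of its arguments, and apply it to its
arguments in sorted order. The result is a symmetric fractional polymorphism.
The proof uses no induction on the arity, no generalised fractional
polymorphisms and no Markov chains.
\end{abstract}

\medskip\noindent
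\textbf{Keywords}: valued constraint satisfaction, linear programming,
fractional polymorphisms, symmetric operations

\section{Introduction}

\subsection{Valued Constraint Satisfaction}

In a \emph{valued constraint satisfaction problem} (VCSP) one minimises a sum of
cost functions, each applied to a few variables that range over a finite set.
Infinite costs express hard constraints, and finite costs express preferences.
Fixing the set of available cost functions, called the \emph{language}, gives
problems such as minimum cut, vertex cover and graph colouring.

Every instance has a linear programming relaxation, the BLP, in which labels are
replaced by locally consistent probability distributions. Kolmogorov, Thapper
and \v{Z}ivn\'y~\cite{KTZ}, combining and extending~\cite{TZ12,Kol13}, described
the languages for which this relaxation always has the same value as the
instance. Their description is in terms of \emph{fractional
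polymorphisms}~\cite{CCJ}, which are random ways of combining several labellings
into one without raising the average cost. In general, a symmetric fractional
polymorphism is needed in every arity. For finite-valued languages arity~2
suffices, and this is the algorithmic half of the dichotomy theorem for such
languages~\cite{TZ16}.

\subsection{Contributions}

We reprove the characterisation of~\cite{KTZ} in full, for general-valued and
for finite-valued languages, whether finite or infinite. Besides compactness and
elementary facts on permutations, we use only the minimax theorem and the
rationality of optimal solutions to linear programs.

The new ingredient is the proof of the finite-valued case, in
Section~\ref{sec:finite}. Suppose that $\bs$ is a binary symmetric fractional
polymorphism. An $m$-ary fractional polymorphism $\bg$ acts on the columns of a
matrix whose $m$ rows are labellings. Choose $\bg$ so that its expected cost,
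summed over all matrices, is least. After averaging, its expected cost does not
depend on the order of the rows. Let $\bg^\tau$ be $\bg$ with two arguments
exchanged. Then $\bs(\bg,\bg^\tau)$ costs no more than $\bg$ on any matrix, so by
minimality it costs the same on every matrix. But $\bs(\bg,\bg^\tau)$ is
unaffected when the exchange is made in \emph{just one column}. Hence the columns
can be rearranged independently at no cost. In particular they can be sorted,
and sorting makes $\bg$ symmetric.

The same argument starts from any cyclic fractional polymorphism if exchanges
are replaced by cycles. It needs only one inequality (Lemma~\ref{lem:sup}), which
also yields the second characterisation of general-valued languages
in~\cite{KTZ}.

\subsection{Related work}

The original proof of the finite-valued case~\cite{Kol13},
\cite[Section~8]{KTZ} raises the arity from $m-1$ to $m$. It works with
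generalised fractional polymorphisms, which are distributions on mappings
$D^m\to D^m$. An Expansion Lemma moves their support into the sink components of
a graph on such mappings, and two applications of Farkas' lemma produce
identities on each component. The shortest earlier proof we know of is due to
Thapper and \v{Z}ivn\'y~\cite[Section~6]{TZ16}. It keeps the induction and the
generalised fractional polymorphisms, and draws on their analysis of a Markov
chain on the mappings. In our proof, minimising one linear function replaces all
of this machinery.

Two ideas in Section~\ref{sec:finite} come from those proofs. The goal of making
a cost invariant under permutations of a single column is
from~\cite{Kol13} and~\cite[Section~8.5]{KTZ}, and the final composition with a
sorting map is from~\cite{TZ16}. The use of a cyclic hypothesis is not new
either. Kolmogorov, Krokhin and Rol\'inek~\cite{KKR} derive symmetric fractional
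polymorphisms from a cyclic one for block-finite languages, which may take
infinite values; we do not reprove their theorem. Brown-Cohen and
Raghavendra~\cite{BR} study the iteration of cyclic operations by analytic means,
through decay of correlations.

The remaining sections shorten known arguments. Section~\ref{sec:general} is the
duality argument of~\cite{TZ12,KTZ}. Section~\ref{sec:generate} combines the
positive clone of Kozik and Ochremiak~\cite{KO} with an extremal choice of the
kind made in~\cite[Section~5.4]{KTZ}. Both sections contain complete proofs.

\section{Background}

We fix a finite non-empty set $D$ of \emph{labels} and adopt the convention
$0\cdot\infty=0$.

\subsection{Valued CSP}

A \emph{cost function} is a map $f:D^n\to\mathbb{Q}\cup\{\infty\}$, and $\dom f$
is the set on which it is finite. A \emph{language} $\Gamma$ is any set of cost
functions. It is \emph{finite-valued} if none of them takes the value $\infty$,
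and we say \emph{general-valued} when no such assumption is made. An
\emph{instance} $\calI$ over $\Gamma$ consists of a finite set $V$ of variables
and an objective
\[
f_\calI(x)=\sum_{t\in T}f_t(x_{v(t,1)},\dots,x_{v(t,n_t)}),\qquad x\in D^V,
\]
with $T$ finite, $f_t\in\Gamma$ and $v(t,j)\in V$. Terms may be repeated, and so
may the variables within a term. We write $\Opt(\calI)$ for the minimum of
$f_\calI$.

\subsection{The basic LP relaxation}

A feasible solution to the relaxation of $\calI$ consists of a probability
distribution $\alpha_v$ on $D$ for each $v\in V$, and a probability distribution
$\mu_t$ on $\dom f_t$ for each $t\in T$, such that the $j$th marginal of $\mu_t$
is $\alpha_{v(t,j)}$ for all $t$ and $j$. Its value is
$\sum_{t}\E_{x\sim\mu_t}f_t(x)$. The least such value is $\BLP(\calI)$, taken to
be $\infty$ if there is no feasible solution. Point masses show that
$\BLP(\calI)\le\Opt(\calI)$. If equality holds for every instance over $\Gamma$,
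then BLP \emph{solves} $\Gamma$.

\subsection{Fractional polymorphisms}

An $m$-ary \emph{operation} is a map $g:D^m\to D$. It is \emph{symmetric} if its
value does not depend on the order of its arguments, and \emph{cyclic} if
$g(a_1,\dots,a_m)=g(a_2,\dots,a_m,a_1)$ always holds. Given a $k$-ary operation
$h$ and $m$-ary operations $g_1,\dots,g_k$, their \emph{superposition} is
\[
h[g_1,\dots,g_k](a)=h(g_1(a),\dots,g_k(a)),\qquad a\in D^m.
\]
A set of operations \emph{generates} everything that can be built from its
members and the projections $a\mapsto a_i$ by repeated superposition.

An \emph{$m$-test} for $\Gamma$ is a pair $(f,X)$, where $f\in\Gamma$ has some
arity $n$ and $X$ is an $m\times n$ matrix whose rows lie in $\dom f$. We write
$f^m(X)$ for the average of $f$ over the rows of $X$, and $g(X)\in D^n$ for the
result of applying $g$ to each column. Bold letters denote random operations.

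\begin{definition}
A random $m$-ary operation $\bg$, or its distribution, is a \emph{fractional
polymorphism} of $\Gamma$ if
\begin{equation}\label{eq:fp}
\E f(\bg(X))\le f^m(X)\qquad\text{for every $m$-test }(f,X).
\end{equation}
We then say that $\Gamma$ \emph{admits} $\bg$. The \emph{support} of $\bg$ is the
set of values it takes with positive probability. We call $\bg$ symmetric, or
cyclic, if every operation in its support is.
\end{definition}

A uniformly random projection satisfies~\eqref{eq:fp} with equality, so it is a
fractional polymorphism of every language. We shall use three routine facts.

\begin{proposition}\label{prop:basic}
Let $\Gamma$ be a language and let $m,r\ge1$.
\begin{enumerate}
\item[(a)] The distributions of the $m$-ary fractional polymorphisms of $\Gamma$
form a non-empty compact convex set.
\item[(b)] If every finite subset of $\Gamma$ admits a symmetric fractional
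polymorphism of arity $m$, then so does $\Gamma$.
\item[(c)] If $\Gamma$ admits a symmetric fractional polymorphism of arity $rm$,
then it admits one of arity $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
The distributions on $m$-ary operations form a finite-dimensional simplex. Each
test cuts out a closed convex subset: the operations $g$ with $f(g(X))=\infty$
must have probability zero, and one linear inequality must hold. The random
projection lies in all these subsets, which gives~(a). Part~(b) is the finite
intersection property in the face spanned by the symmetric operations. For~(c),
repeat each argument $r$ times, and note that repeating each row of a test $r$
times preserves its average.
\end{proof}

\section{Results}

The first two theorems apply to all languages. They are Theorems~1 and~2
of~\cite{KTZ}.

\begin{theorem}\label{thm:general}
A language is solved by BLP exactly when it admits symmetric fractional
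polymorphisms of all arities $m\ge2$.
\end{theorem}

\begin{theorem}\label{thm:generate}
If symmetric operations of all arities $n\ge2$ are each generated by the support
of some fractional polymorphism of $\Gamma$, then $\Gamma$ admits symmetric
fractional polymorphisms of all arities $m\ge2$.
\end{theorem}

Symmetric operations are cyclic, so the next theorem contains Theorem~4
of~\cite{KTZ}.

\begin{theorem}\label{thm:finite}
A finite-valued language with a cyclic fractional polymorphism of some arity
$k\ge2$ admits symmetric fractional polymorphisms of all arities $m\ge2$.
\end{theorem}

The characterisation of finite-valued languages follows. Conditions (1)--(5)
below are those of Theorem~5 of~\cite{KTZ}, and (6) appears in the introduction
of that paper.

\begin{theorem}\label{thm:tfae}
For a finite-valued language $\Gamma$, each of these conditions implies the
others:
\begin{enumerate}
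\item[(1)] $\Gamma$ is solved by BLP;
\item[(2)] $\Gamma$ has symmetric fractional polymorphisms of all arities
$m\ge2$;
\item[(3)] $\Gamma$ has a symmetric fractional polymorphism of at least one
arity $m\ge2$;
\item[(4)] $\Gamma$ has a binary symmetric fractional polymorphism;
\item[(5)] for each $n\ge2$, some symmetric $n$-ary operation is generated by the
support of a fractional polymorphism of $\Gamma$;
\item[(6)] the statement in (5) holds for at least one $n\ge2$;
\item[(7)] $\Gamma$ has a cyclic fractional polymorphism of at least one arity
$k\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:general} gives $(1)\Leftrightarrow(2)$. The chains
$(2)\Rightarrow(4)\Rightarrow(3)\Rightarrow(6)$ and
$(2)\Rightarrow(5)\Rightarrow(6)$ are immediate. For $(6)\Rightarrow(7)$, apply
Lemma~\ref{lem:group} below to the subgroup of $S_n$ generated by the cycle
$(1\,2\,\cdots\,n)$. Theorem~\ref{thm:finite} gives $(7)\Rightarrow(2)$.
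\end{proof}

Infinite costs must be excluded here, as an example from~\cite{KTZ} shows.

\begin{example}\label{ex:cycle}
On $D=\mathbb{Z}_3$, let $f(a,b)$ be $0$ if $b=a+1$ and $\infty$ otherwise. The
symmetric operation given by $s(a,a)=a$ and $s(a,a+1)=s(a+1,a)=a+1$ commutes with
$a\mapsto a+1$, so it is a fractional polymorphism of $\{f\}$. Yet the instance
$f(x,y)+f(y,x)$ has optimum $\infty$, while uniform distributions give its
relaxation the value~$0$.
\end{example}

\section{Characterisation of general-valued languages}\label{sec:general}

Let $M_m$ be the set of multisets of $m$ labels. We regard its elements also as
the distributions on $D$ whose probabilities are multiples of $1/m$. A symmetric
$m$-ary operation is the same thing as a map $M_m\to D$.

We use the minimax theorem~\cite{vN} in the following form. Let $A$ be a finite
real matrix such that, for every real vector $y\ge0$, some entry of $Ay$ is at
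most $0$. Then some convex combination of the rows of $A$ has all its entries at
most $0$.

\begin{restated}{thm:general}
A language is solved by BLP exactly when it admits symmetric fractional
polymorphisms of all arities $m\ge2$.
\end{restated}

\begin{proof}
``$\Leftarrow$'': Let $\calI$ be an instance over $\Gamma$. We may assume
$\BLP(\calI)<\infty$. The relaxation is a bounded linear program with rational
data, so it has a rational optimal solution~\cite{Sch}. Let $m\ge2$ be a common
denominator of its entries, so that every $\alpha_v$ lies in $M_m$. For each term
$t$, form a matrix $X_t$ in which each $x\in\dom f_t$ occurs as a row exactly
$m\mu_t(x)$ times. Then $(f_t,X_t)$ is an $m$-test, and the $j$th column of $X_t$
has multiset $\alpha_{v(t,j)}$. Let $\bg$ be a symmetric fractional polymorphism
of arity $m$. The random labelling $v\mapsto\bg(\alpha_v)$ gives term $t$ the
cost $f_t(\bg(X_t))$, so
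\[
\Opt(\calI)\le\sum_{t}\E f_t(\bg(X_t))\le\sum_t f_t^m(X_t)=\BLP(\calI).
\]

``$\Rightarrow$'': Fix $m$. By Proposition~\ref{prop:basic}(b) we may assume that
$\Gamma$ is finite, so that there are finitely many $m$-tests. Given a positive
integer $y_{f,X}$ for each test, form an instance on the variable set $M_m$ as
follows: for each test $(f,X)$, take $y_{f,X}$ copies of $f$ applied to the
multisets of the columns of $X$. The labellings of this instance are the
symmetric $m$-ary operations $g$, and $g$ has cost $\sum y_{f,X}f(g(X))$.

The relaxation has a feasible solution of finite value $\sum y_{f,X}f^m(X)$:
put $\alpha_v=v$, and give each term arising from $(f,X)$ the distribution of a
uniformly random row of $X$. Since BLP solves $\Gamma$, some labelling costs at
most this much. All the weights are positive, so that labelling lies in the set
$G$ of symmetric operations $g$ for which $f(g(X))$ is finite on every test.
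Hence $G$ is non-empty and
\[
\min_{g\in G}\ \sum_{(f,X)}y_{f,X}\bigl(f(g(X))-f^m(X)\bigr)\le0 .
\]
The left-hand side is continuous and positively homogeneous in $y$, so the
inequality extends from positive integer vectors to all real $y\ge0$. The minimax
theorem now gives a distribution on $G$ that satisfies~\eqref{eq:fp}.
\end{proof}

\section{Constructing new fractional polymorphisms}\label{sec:construct}

Let $\pi$ belong to the symmetric group $S_m$. For $a\in D^m$ and an $m$-ary
operation $g$, put
\[
a^\pi=(a_{\pi(1)},\dots,a_{\pi(m)}),\qquad g^\pi(a)=g(a^\pi).
\]
Note that $(a^\sigma)^\pi=a^{\sigma\pi}$. Let $X^\pi$ be the matrix obtained by
applying $\pi$ to every column of $X$, so that $g^\pi(X)=g(X^\pi)$. Its rows are
those of $X$ in another order. Thus $(f,X)\mapsto(f,X^\pi)$ permutes the
$m$-tests and preserves $f^m$. In particular, $\bg^\pi$ is a fractional
polymorphism whenever $\bg$ is.

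The only other construction we need is superposition.

\begin{lemma}\label{lem:sup}
Let $\bg_1,\dots,\bg_k$ be $m$-ary fractional polymorphisms of $\Gamma$, possibly
dependent on each other. Let $\bh$ be a $k$-ary fractional polymorphism of
$\Gamma$ that is independent of $(\bg_1,\dots,\bg_k)$. Then, for every $m$-test
$(f,X)$,
\[
\E f\bigl(\bh[\bg_1,\dots,\bg_k](X)\bigr)\le\frac1k\sum_{i=1}^k\E f(\bg_i(X)).
\]
In particular, $\bh[\bg_1,\dots,\bg_k]$ is a fractional polymorphism of $\Gamma$.
\end{lemma}

\begin{proof}
By~\eqref{eq:fp}, the tuples $\bg_1(X),\dots,\bg_k(X)$ lie in $\dom f$ with
probability one, so they are the rows of a $k$-test. Condition on them,
apply~\eqref{eq:fp} to $\bh$, and take expectations.
\end{proof}

\section{Second characterisation of general-valued languages}\label{sec:generate}

For a subgroup $H$ of $S_m$, call an $m$-ary operation $g$ \emph{$H$-invariant}
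if $g^\sigma=g$ for all $\sigma\in H$.

\begin{lemma}\label{lem:group}
Let $H$ be a subgroup of $S_m$. If the support of some fractional polymorphism
of $\Gamma$ generates a symmetric operation $u$ of arity $|H|$, then $\Gamma$
admits an $m$-ary fractional polymorphism supported on $H$-invariant operations.
\end{lemma}

\begin{proof}
Consider the set of operations that lie in the support of some fractional
polymorphism of $\Gamma$. It contains the projections. It is also closed under
superposition: apply Lemma~\ref{lem:sup} to independent fractional polymorphisms
that take the given values with positive probability. So it contains $u$, and
there is a fractional polymorphism $\bh$ with $p=\Pr[\bh=u]>0$.

By Proposition~\ref{prop:basic}(a), we can choose an $m$-ary fractional
polymorphism $\bg$ that minimises the probability $q$ of not being $H$-invariant.
Take $\bh$ independent of $\bg$, write $H=\{\pi_1,\dots,\pi_k\}$, and consider the
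fractional polymorphism
\[
\bg'=\bh[\bg^{\pi_1},\dots,\bg^{\pi_k}].
\]
If $\bg$ is $H$-invariant, then so is $\bg'=\bh[\bg,\dots,\bg]$. If $\bh=u$, then
$\bg'$ is again $H$-invariant, because replacing $a$ by $a^\sigma$ with
$\sigma\in H$ only reorders the values $\bg(a^{\pi_1}),\dots,\bg(a^{\pi_k})$. So
$\bg'$ fails to be $H$-invariant with probability at most $(1-p)q$. Minimality
gives $q\le(1-p)q$, and hence $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generate}]
Apply Lemma~\ref{lem:group} with $H=S_m$, using the hypothesis for $n=m!$.
\end{proof}

\section{Characterisation of finite-valued languages}\label{sec:finite}

Fix a total order on $D$. Let $\sort(a)$ be the non-decreasing rearrangement of
$a\in D^m$, and let $\sort(X)$ be the matrix $X$ with each column sorted. Every
operation of the form $g\circ\sort$ is symmetric, so it is enough to find a
fractional polymorphism whose expected cost is unaffected by sorting. An
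arbitrary one will not do.

\begin{example}
Let $D=\{0,1,2\}$, and let $f(a,b)$ be $0$ if $a=b$ and $1$ otherwise. On the
matrix with rows $(0,2)$ and $(1,1)$, the random projection has expected cost
$1/2$. Sorting the columns gives the rows $(0,1)$ and $(1,2)$, and the expected
cost rises to $1$. However, $\{f\}$ has cheaper fractional polymorphisms, such as
the constant operations, and for these sorting is harmless.
\end{example}

The proof shows that a cheapest fractional polymorphism always works.

\begin{restated}{thm:finite}
A finite-valued language with a cyclic fractional polymorphism of some arity
$k\ge2$ admits symmetric fractional polymorphisms of all arities $m\ge2$.
\end{restated}

\begin{proof}
Let $\bs$ be a $k$-ary cyclic fractional polymorphism of $\Gamma$. By
Proposition~\ref{prop:basic}(b,c), we may assume that $\Gamma$ is finite and that
$m>\max\{k,|D|\}$. Since $\Gamma$ is finite-valued, $(f,X)$ is an $m$-test for
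every $f\in\Gamma$ and \emph{every} matrix $X$ of the right size.

\medskip\noindent\textbf{Step 1: a cheapest fractional polymorphism.}
Among the $m$-ary fractional polymorphisms of $\Gamma$, choose $\bg$ to minimise
\[
\Phi(\bg)=\sum_{(f,X)}\E f(\bg(X)),
\]
where the sum is over all $m$-tests. The minimum exists by
Proposition~\ref{prop:basic}(a), since $\Phi$ is linear in the distribution of
$\bg$. Each $\pi\in S_m$ permutes the tests, so $\Phi(\bg^\pi)=\Phi(\bg)$. We may
therefore replace $\bg$ by $\bg^\pi$ for an independent, uniformly random $\pi$.
After this, the function $F(f,X)=\E f(\bg(X))$ satisfies
\begin{equation}\label{eq:rows}
F(f,X^\pi)=F(f,X)\qquad\text{for all $\pi\in S_m$ and all tests $(f,X)$.}
\end{equation}

\medskip\noindent\textbf{Step 2: permuting one column.}
Let $c\in S_m$ be any $k$-cycle. Take $\bs$ independent of $\bg$ and put
\[
\bg_c=\bs[\bg,\bg^{c},\dots,\bg^{c^{k-1}}].
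\]
By Lemma~\ref{lem:sup} and~\eqref{eq:rows}, $\bg_c$ is a fractional polymorphism
and every test satisfies
\begin{equation}\label{eq:key}
\E f(\bg_c(X))\le\frac1k\sum_{i=0}^{k-1}F(f,X^{c^i})=F(f,X).
\end{equation}
A strict inequality for even one test would give $\Phi(\bg_c)<\Phi(\bg)$. Hence
\eqref{eq:key} is an equality for every test.

Since $\bs$ is cyclic and $c^k$ is the identity, $\bg_c(a^c)=\bg_c(a)$ for all
$a\in D^m$. So if $X'$ is obtained from $X$ by replacing a single column $a$ with
$a^c$, then $\bg_c(X')=\bg_c(X)$, and
\begin{equation}\label{eq:column}
F(f,X')=\E f(\bg_c(X'))=\E f(\bg_c(X))=F(f,X).
\end{equation}

\medskip\noindent\textbf{Step 3: sorting.}
Every even permutation is a product of $k$-cycles.\footnote{For $k=2$ this holds
for all permutations. For $k\ge3$, let $c=(1\,2\,\cdots\,k)$ and $\tau=(1\,2)$.
The product of the $k$-cycles $c$ and $\tau c^{-1}\tau$ is the $3$-cycle
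$(2\,3)(1\,2)$. All $3$-cycles arise in this way by renaming, and they generate
the alternating group.}
Since $m>|D|$, each column has two equal entries. Exchanging these first if
necessary, we can sort the column by an even permutation. Repeated use
of~\eqref{eq:column} therefore gives $F(f,\sort(X))=F(f,X)$. The symmetric random
operation $\bg^*=\bg\circ\sort$ now satisfies
\[
\E f(\bg^*(X))=F(f,\sort(X))=F(f,X)\le f^m(X)
\]
for every test, so it is a fractional polymorphism of $\Gamma$.
\end{proof}

\begin{remark}
Finiteness of the costs is what makes $(f,X')$ a test in~\eqref{eq:column}. In
Example~\ref{ex:cycle}, permuting one column can move rows out of $\dom f$, and
the minimality of $\Phi$ says nothing about such a matrix.
\end{remark}

\end{document}
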